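\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\sz}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tc}{tc}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\st}{st}

\title{Sharper Zarankiewicz bounds from distal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tong showed that Do's Zarankiewicz bound for semialgebraic hypergraphs extends to every $k$-ary relation with a strong distal regularity tuple $(c_1,\dots,c_k)$, with an $\varepsilon$ in the exponents. We remove the $\varepsilon$, and we show that the exponent itself can be lowered when $c_1=\cdots=c_k=c$ and $1<c<k-1$. We also answer a question of Tong by showing that the tuple need not be strong. Without strength, the $\varepsilon$ can still be removed unless some but not all of the $c_i$ equal $1$. In that case a factor of $\log\log n$ may be necessary.
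\end{abstract}

\maketitle

\section{Introduction}

The Zarankiewicz problem asks how many edges a $k$-partite $k$-uniform hypergraph can have if it contains no copy of the complete $k$-partite hypergraph $K_{u,\dots,u}$. For classes of size $n$, the general upper bound $O_{u,k}(n^{k-1/u^{k-1}})$ is due to K\H{o}v\'ari, S\'os, and Tur\'an \cite{kst} when $k=2$, and to Erd\H{o}s \cite{erdos} for all $k$. For semialgebraic relations there are bounds whose exponents do not depend on $u$. These were found by Fox, Pach, Sheffer, Suk, and Zahl \cite{fpssz} for graphs and by Do \cite{do} for hypergraphs.

Tong \cite{tong} showed that such bounds follow from a purely combinatorial hypothesis, the \emph{distal regularity lemma}. Roughly, $\bar c=(c_1,\dots,c_k)$ is a \emph{distal regularity tuple} for a relation if any finite vertex classes can be cut into $O(\delta^{-c_1}),\dots,O(\delta^{-c_k})$ parts so that, outside an $O(\delta)$ fraction of their product, every cell is complete or empty. The tuple is \emph{strong} if equipartitions can be used (see Definition \ref{tuple}). Such tuples exist for semialgebraic relations \cite{fps} and, more generally, for relations definable in distal structures \cite{cs}.

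To state the bounds, let $\bar c\in\R_{\geq1}^k$. For $I\subseteq[k]$ with $|I|\geq2$ and $i\in I$, put
\[
\theta_i(I):=\frac{1/(c_i-1)}{|I|-1+\sum_{j\in I}1/(c_j-1)},
\qquad
F^\varepsilon_{\bar c}(\bar n):=n_1\cdots n_k\Bigg(\sum_{i=1}^k\frac1{n_i}+\sum_{|I|\geq2}\ \prod_{i\in I}n_i^{-\theta_i(I)+\varepsilon}\Bigg).
\]
If some $c_j$ equals $1$, then $\theta_i(I)$ is the limit of its values at $(c_1+\nu,\dots,c_k+\nu)$ as $\nu\to0^+$. Write $F_{\bar c}:=F^0_{\bar c}$. When every $c_i$ equals $c$ and every $n_i$ equals $n\geq 1$, the function $F_{\bar c}(\bar n)$ has order
\begin{equation}\label{doexponent}
n^{k-\frac{k}{(k-1)c+1}}.
\end{equation}

\begin{theorem}[{Tong \cite[Main Theorem]{tong}}]\label{tong}
Let $E(x_1,\dots,x_k)$ be a relation on a set $M$, with strong distal regularity tuple $\bar c\in\R_{\geq1}^k$ and coefficient $\lambda$. If $P_i\subseteq M^{x_i}$ have sizes $n_i$ and $E(P_1,\dots,P_k)$ is $K_{u,\dots,u}$-free, then $|E(P_1,\dots,P_k)|\ll_{u,\bar c,\lambda,\varepsilon}F^\varepsilon_{\bar c}(\bar n)$ for every $\varepsilon>0$.
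\end{theorem}

Tong asked whether the word `strong' can be dropped, proved that it can when $k=2$, and noted that the methods of \cite{tong} do not remove the $\varepsilon$. In this paper we settle both points, and we show that the exponent in (\ref{doexponent}) is not optimal when $1<c<k-1$. Call $\bar c$ \emph{mixed} if some but not all of its entries equal $1$.

\begin{mainthm*}[Theorems \ref{zaran} and \ref{saving}]
Let $E(x_1,\dots,x_k)$ be a relation on a set $M$, with distal regularity tuple $\bar c\in\R_{\geq1}^k$ and coefficient $\lambda$. Let $P_i\subseteq M^{x_i}$ have sizes $n_i\geq1$, and suppose that $E(P_1,\dots,P_k)$ is $K_{u,\dots,u}$-free.
\begin{enumerate}[(i)]
\item If the tuple $\bar c$ is strong, or is not mixed, then
\[|E(P_1,\dots,P_k)|\ll_{\bar c,\lambda}u^kF_{\bar c}(n_1/u,\dots,n_k/u).\]
\item In every case, $|E(P_1,\dots,P_k)|\ll_{u,\bar c,\lambda,\varepsilon}F^\varepsilon_{\bar c}(\bar n)$ for all $\varepsilon>0$, and the bound in (i) holds up to a factor of $(\log(3n_1\cdots n_k))^{O_{\bar c}(1)}$.
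\item If $c_1=\cdots=c_k=c$ with $1<c<k-1$, and $n_1=\cdots=n_k=n$, then
\[|E(P_1,\dots,P_k)|\ll_{u,\bar c,\lambda}n^{k-\frac{\kappa}{(\kappa-1)c+1}},
\qquad\text{where }\ \kappa:=k-\frac{k-1-c}{6ck^2(k-c)}.\]
\end{enumerate}
\end{mainthm*}

Since $\kappa<k$ and $c>1$, the exponent in (iii) is strictly smaller than that in (\ref{doexponent}). Theorem \ref{saving} gives a version of (iii) for unequal $c_i$ and $n_i$, assuming only that $1<\min_ic_i<k-1$.

The exception in (i) is needed. For the mixed tuple $(1,c)$ and $n_1=n_2=n$, the bound in (i) would be linear in $n$. Theorem \ref{mixed} shows that the true order is $n\log\log n$ when $c\geq21$.

We do not determine the optimal exponent for $k\geq3$. The saving in (iii) is small, and we obtain none when $c\geq k-1$. On the other side, adding dummy variables to an extremal configuration for the Szemer\'edi--Trotter theorem \cite{st} gives examples with $c=2$ and $\gg n^{k-2/3}$ edges. It may be that the binary bound always governs the problem.

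\begin{question}
Suppose that $E$ has distal regularity tuple $(c,\dots,c)$ with $c>1$. Does every $K_{u,\dots,u}$-free $E(P_1,\dots,P_k)$ with classes of size $n$ have at most $n^{k-2/(c+1)+o(1)}$ edges?
\end{question}

\subsection{The semialgebraic case}
Tidor and Yu \cite{ty} proved that $(d,\dots,d)$ is a distal regularity tuple for every semialgebraic relation whose vertex classes lie in $\R^d$. They deduced a Tur\'an-type theorem, and combined it with a second use of polynomial partitioning to remove the $\varepsilon$ from the bounds of \cite{fpssz,do}. Part (i) shows that the regularity lemma alone is enough. For $n\geq u$ it gives the bound $O(n^k(u/n)^{k/((k-1)d+1)})$, whose dependence on $u$ is better than that in \cite{ty} when $k\geq3$. Part (iii) applies when $2\leq d\leq k-2$. None of our upper bounds uses any geometry or any definability of the partitions.

\subsection{Structure of the paper}
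In Section \ref{sectuples}, we recall distal regularity tuples and derive a density increment from them. In Section \ref{secboxes}, we use the increment to find large complete boxes, and deduce (i) and (ii). Part (iii) is proved in Section \ref{secsaving}. Finally, Section \ref{secmixed} treats mixed tuples.

\subsection{Notation and basic definitions}
Throughout, $k\geq2$ and $[k]:=\{1,\dots,k\}$. We write $f\ll_xg$, $g\gg_xf$, or $f=O_x(g)$ if $f\leq Cg$ for some $C$ depending only on $x$. For a tuple $a$, the subtuples $a_{\neq i}$ and $a_{<i}$ have the obvious meanings.

A \emph{relation} $E(x_1,\dots,x_k)$ on $M$ is a subset of $M^{x_1}\times\cdots\times M^{x_k}$, where $M^{x_i}:=M^{|x_i|}$. Its elements are \emph{edges}. A \emph{box} is a product $P=P_1\times\cdots\times P_k$ of non-empty finite sets $P_i\subseteq M^{x_i}$, called its \emph{sides}. We write
\[
E(P)=E(P_1,\dots,P_k):=E\cap P,\qquad
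\rho(P):=\frac{|E(P)|}{|P|},\qquad
G_i(P):=\rho(P)|P_i|=\frac{|E(P)|}{\prod_{j\neq i}|P_j|}.
\]
The box $P$ is \emph{complete} if $\rho(P)=1$, and \emph{homogeneous} if $\rho(P)\in\{0,1\}$. Given partitions of the sides of $P$, a \emph{cell} is a product of parts, and a cell is \emph{bad} if it is not homogeneous. An \emph{equipartition} is a partition whose parts differ in size by at most $1$. Empty parts are always discarded.

\section{Distal regularity tuples}\label{sectuples}

\begin{defn}[\cite{tong}]\label{tuple}
Let $\bar c\in\R_{\geq1}^k$ and $\lambda>1$. Then $\bar c$ is a \emph{distal regularity tuple} for $E$ with \emph{coefficient} $\lambda$ if, for every box $P$ and every $\delta\in(0,1]$, each side $P_i$ has a partition into at most $\lambda\delta^{-c_i}$ parts such that the bad cells have total size at most $\lambda\delta|P|$. We call this a \emph{$\delta$-partition} of $P$. The tuple is \emph{strong} if the partitions can always be taken to be equipartitions.
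\end{defn}

In this section and the next, $E$ has distal regularity tuple $\bar c\in\R_{\geq1}^k$ with coefficient $\lambda$. We aim to raise the density of a box while losing very little in one chosen direction.

\begin{defn}
Let $i\in[k]$ and $\delta,\sigma\in(0,1]$. A box $Q\subseteq P$ is an \emph{$(i,\delta,\sigma)$-increment} of $P$ if
\[
\rho(Q)\geq\min(1,\rho(P)/\delta),\qquad G_i(Q)\geq\sigma G_i(P),\qquad G_j(Q)\geq\sigma\delta^{c_j-1}G_j(P)\quad(j\neq i).
\]
The side $P_j$ is \emph{$\gamma$-spread} if each of its subsets of size at most $\gamma|P_j|$ meets at most $|E(P)|/(2k)$ edges of $E(P)$.
\end{defn}

If $P_j$ is not $\gamma$-spread, then replacing it with an offending subset gives a box $P'$ with
\begin{equation}\label{restrict}
G_j(P')\geq\frac{G_j(P)}{2k},\qquad \rho(P')\geq\frac{\rho(P)}{2k\gamma},\qquad G_l(P')\geq\frac{G_l(P)}{2k\gamma}\quad(l\neq j).
\end{equation}

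The next lemma merges cells along one coordinate, in the spirit of the Tur\'an-type theorem of \cite{ty}. We merge the bad cells as well as the complete ones, so that the argument can be repeated.

\begin{lemma}\label{spread}
Let $P$ be a box with $E(P)\neq\emptyset$, and let $i\in[k]$, $\delta\in(0,1]$, and $\gamma\in(0,\frac12]$. Suppose that $\bar c$ is strong, or that $P_j$ is $\gamma$-spread for all $j\neq i$. Then $P$ has an $(i,\delta,\sigma)$-increment with $\sigma\gg_{\bar c,\lambda}\gamma$.
\end{lemma}

\begin{proof}
Write $\rho:=\rho(P)$ and $e:=|E(P)|$. An increment for $\delta=\rho$ is also one for every smaller $\delta$, so we may assume that $\delta\geq\rho$. Take a $\delta/(8\lambda)$-partition of $P$, using equipartitions if $\bar c$ is strong, and let $K_j\ll_{\bar c,\lambda}\delta^{-c_j}$ be the number of parts of $P_j$. Call a part of $P_j$ \emph{large} if it has at least $\gamma|P_j|/K_j$ elements. The other parts cover at most $\gamma|P_j|$ elements, and in an equipartition every part is large. In either case, at least $e/2$ edges have their $j$th coordinate in a large part for all $j\neq i$.

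For each choice of large parts $(B_j)_{j\neq i}$, form two boxes with these sides: the union of the complete cells, and the union of the bad cells. (Ignore either if it is empty.) Together these boxes contain at least $e/2$ edges. Those with $G_i<G_i(P)/16$ contain at most $2\cdot\frac1{16}G_i(P)\prod_{j\neq i}|P_j|=e/8$ edges. The bad cells have total size at most $\delta|P|/8$, so the boxes of density less than $\rho/\delta$ also contain at most $e/8$ edges. Hence one of the boxes, $Q$, has $G_i(Q)\geq G_i(P)/16$ and $\rho(Q)\geq\rho/\delta$. For $j\neq i$,
\[G_j(Q)\geq\frac{\rho}{\delta}\cdot\frac{\gamma|P_j|}{K_j}\gg_{\bar c,\lambda}\gamma\delta^{c_j-1}G_j(P).\qedhere\]
\end{proof}

When $c_j>1$, a side that is not spread supplies an increment by itself. This is a form of the degree regularisation of Erd\H{o}s and Simonovits \cite{es}, and it is the reason that equipartitions are unnecessary.

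\begin{lemma}\label{increment}
Let $P$ be a box with $E(P)\neq\emptyset$, and let $i\in[k]$ and $\delta\in(0,1]$. Then $P$ has an $(i,\delta,\sigma)$-increment with $\sigma\gg_{\bar c,\lambda}(\log(3|P|))^{-O_{\bar c}(1)}$. If $\bar c$ is strong or $\bar c\in\R_{>1}^k$, we may take $\sigma\gg_{\bar c,\lambda}1$.
\end{lemma}

\begin{proof}
The strong case is contained in Lemma \ref{spread}. Suppose that $\bar c\in\R_{>1}^k$. Fix $\delta_0\in(0,1)$ with $\delta_0^{c_j-1}\leq1/(2k)$ for all $j$. Put $\gamma:=\delta_0/(2k)$, and let $\sigma\leq1/(2k)$ be a constant that works for this $\gamma$ in Lemma \ref{spread}. We use induction on $|P|$, for all $\delta$ at once. If $P_j$ is $\gamma$-spread for every $j\neq i$, we are done. Otherwise, take $P'$ as in (\ref{restrict}) for some $j\neq i$. If $\delta\geq\delta_0$, then $P'$ is an $(i,\delta,\sigma)$-increment of $P$. If $\delta<\delta_0$, then $P'$ has an $(i,\delta/\delta_0,\sigma)$-increment by induction. Since $P'$ is an $(i,\delta_0,1)$-increment of $P$, this is an $(i,\delta,\sigma)$-increment of $P$.

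In general, let $L:=1+\lfloor\log_2|P|\rfloor$, and sort the non-isolated vertices of each side into $L$ classes according to the dyadic interval containing their degree. Some product $P'$ of classes has $|E(P')|\geq L^{-k}|E(P)|$, so passing to $P'$ decreases $\rho$ and each $G_j$ by a factor of at most $L^k$. Each vertex of $P'_j$ has degree at most $2|E(P)|/|P'_j|$, so all sides of $P'$ are $1/(4kL^k)$-spread. Now apply Lemma \ref{spread} to $P'$, with $\delta/L^k$ in place of $\delta$.
\end{proof}

We finish the section with a bound on shatter functions, for use in Section \ref{secsaving}.

\begin{lemma}\label{shatter}
Fix $a_i\in M^{x_i}$ for $1<i<k$, and put $N(z):=\{v:E(v,a_2,\dots,a_{k-1},z)\}$. For every non-empty finite $U\subseteq M^{x_1}$, there are $O_{\bar c,\lambda}(|U|^{c_k})$ sets of the form $U\cap N(z)$.
\end{lemma}

\begin{proof}
Let $Z$ contain one $z$ for each such set. Take a $\delta$-partition of $U\times\{a_2\}\times\cdots\times\{a_{k-1}\}\times Z$ with $\delta:=1/(2\lambda|U|)$. The bad cells have total size at most $|Z|/2$, so at least half of the elements of $Z$ lie in parts that belong to no bad cell. All elements of such a part give the same set $U\cap N(z)$, so the part is a singleton. Thus $|Z|\leq2\lambda\delta^{-c_k}$.
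\end{proof}

\section{Complete boxes}\label{secboxes}

Taking one increment in each direction produces complete boxes of many shapes. For semialgebraic relations, the case of the next theorem in which some $b_i$ equals $1$ is the Tur\'an-type theorem of \cite{ty}.

\begin{theorem}\label{boxes}
Let $P$ be a box of density $\rho>0$, and let $b_1,\dots,b_k\geq0$ have sum $1$. Then there is a complete box $A\subseteq P$ with
\[|A_i|\geq\sigma\rho^{\,c_i-(c_i-1)b_i}|P_i|\qquad\text{for all }i\in[k].\]
Here $\sigma\in(0,1]$ does not depend on $\bar b$, and $\sigma\gg_{\bar c,\lambda}(\log(3|P|))^{-O_{\bar c}(1)}$. If $\bar c$ is strong or is not mixed, then $\sigma\gg_{\bar c,\lambda}1$.
\end{theorem}

\begin{proof}
For $i=1,\dots,k$ in turn, pass to an $(i,\rho^{b_i},\sigma_0)$-increment, with $\sigma_0$ given by Lemma \ref{increment}. The final box $A$ has density $1$, and
\[|A_i|=G_i(A)\geq\sigma_0^k\rho^{(c_i-1)(1-b_i)}G_i(P)=\sigma_0^k\rho^{\,c_i-(c_i-1)b_i}|P_i|.\]

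It remains to obtain $\sigma\gg_{k,\lambda}1$ when $\bar c=(1,\dots,1)$. Put $\gamma:=1/(5k^2)$, and choose a box $Q\subseteq P$ maximising $\min_lG_l(Q)/G_l(P)$. The maximum is at least $1$. If all sides of $Q$ are $\gamma$-spread, let $Q':=Q$ and $i:=1$. Otherwise, restrict a side $Q_i$ that is not $\gamma$-spread as in (\ref{restrict}), obtaining $Q'$. Every side $Q'_j$ with $j\neq i$ is then $\gamma$-spread. Indeed, a second restriction would give a box $Q''$ with $G_l(Q'')\geq G_l(Q)/(4k^2\gamma)>G_l(Q)$ for all $l$, contrary to the choice of $Q$. Lemma \ref{spread} with $\delta=\rho(Q')$ now gives a complete box $A\subseteq Q'$ with $|A_l|\gg_{k,\lambda}G_l(Q')\geq G_l(P)/(2k)$ for all $l$.
\end{proof}

\begin{theorem}\label{zaran}
Let $P$ be a box with sides of sizes $n_1,\dots,n_k$ such that $E(P)$ is $K_{u,\dots,u}$-free. With $\sigma$ as in Theorem \ref{boxes},
\[|E(P)|\leq\sigma^{-1}u^kF_{\bar c}(n_1/u,\dots,n_k/u).\]
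Moreover, $|E(P)|\ll_{u,\bar c,\lambda,\varepsilon}F^\varepsilon_{\bar c}(\bar n)$ for all $\varepsilon>0$.
\end{theorem}

\begin{proof}
Let $\rho:=\rho(P)$ and $w_i:=\sigma\rho n_i/u$. If some $w_i\leq1$, then $\rho\leq\sigma^{-1}u/n_i$, which gives the first bound. Otherwise every $n_i$ exceeds $u$, so $\rho<1$, and we can write $w_i=\rho^{-v_i}$ with $v_i>0$. Let $I:=\{i:v_i<c_i-1\}$. We claim that
\begin{equation}\label{infeasible}
\sum_{i\in I}\Big(1-\frac{v_i}{c_i-1}\Big)>1.
\end{equation}
If not, there are $b_i\geq0$ with sum $1$ such that $(c_i-1)(1-b_i)\leq v_i$ for all $i\in[k]$. Theorem \ref{boxes} then gives a complete box with $|A_i|\geq uw_i\rho^{v_i}=u$ for all $i$, a contradiction.

By (\ref{infeasible}), we have $|I|\geq2$ and $\prod_{i\in I}w_i^{1/(c_i-1)}<\rho^{-(|I|-1)}$. Solving for $\rho$, and using $\sum_{i\in I}\theta_i(I)\leq1$, we obtain
\[\rho<\prod_{i\in I}(\sigma n_i/u)^{-\theta_i(I)}\leq\sigma^{-1}\prod_{i\in I}(n_i/u)^{-\theta_i(I)}.\]
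This proves the first bound.

For the second, note that $\bar c':=(c_1+\nu,\dots,c_k+\nu)$ is a distal regularity tuple for $E$ for every $\nu>0$, and that it is not mixed. If $\nu$ is small in terms of $\bar c$ and $\varepsilon$, then $F_{\bar c'}(\bar n)\leq F^\varepsilon_{\bar c}(\bar n)$. Apply the first bound to $\bar c'$.
\end{proof}

\section{A power saving}\label{secsaving}

The exponent in (\ref{doexponent}) comes from the condition $b_1+\cdots+b_k=1$ in Theorem \ref{boxes}. We now show that the sum may exceed $1$.

\begin{theorem}\label{saving}
Let $\bar c\in\R_{>1}^k$ with $c:=\min_ic_i<k-1$, and let $\bar b\in(0,1)^k$ satisfy
\[b_1+\cdots+b_k\leq1+\eta\min_ib_i,\qquad\text{where }\ \eta:=\frac{k-1-c}{6ck^2(k-c)}.\]
Let $\xi$ be sufficiently large in terms of $u$, $\bar b$, $\bar c$, and $\lambda$. Suppose that $E$ has distal regularity tuple $\bar c$ with coefficient $\lambda$, and that $P$ is a box with $\rho(P)\geq1/\xi$ and $|P_i|\geq\xi^{c_i-(c_i-1)b_i}$ for all $i$. Then $E(P)$ contains $K_{u,\dots,u}$.
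\end{theorem}

Part (iii) of the Main Theorem follows on taking $\kappa=k-\eta$, $b_i=1/\kappa$, and $\xi=n^{\kappa/((\kappa-1)c+1)}$.

The idea of the proof is as follows. Take $k-1$ short increments in direction $k$, and consider the $k-1$ partitions of the last side that they use. If these partitions are noticeably correlated, then their common refinement has unexpectedly large parts, and this leads to a copy of $K_{u,\dots,u}$. If they are nearly independent, they form a grid of dimension $k-1>c$, which is too rich for Lemma \ref{shatter}. One of the partitions is then nearly superfluous, and the resulting slack again produces a copy of $K_{u,\dots,u}$. We use coarse pseudofinite dimension to keep track of the exponents.

\subsection{Set-up}
Suppose that Theorem \ref{saving} fails for some $u,\bar b,\bar c,\lambda$. We may assume that $c_k=c$. Write
\[r:=k-1,\qquad h_i:=c_i-1,\qquad h:=c-1.\]
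Increasing the $b_i$ only weakens the hypothesis on $P$. Since $r<k$, we may therefore assume that the $b_i$ are rational and that, with $b:=\min_ib_i$,
\begin{equation}\label{gamma}
0<\gamma:=b_1+\cdots+b_k-1<\frac{(r-c)\,b}{6cr^2(r+1-c)}.
\end{equation}
Take a sequence of counterexamples with $\xi\to\infty$. By averaging over subsets, we may assume that $|P_i|=\lceil\xi^{c_i-h_ib_i}\rceil$. From now on, $E$ denotes $E(P)$.

Regard each counterexample as living in the structure $(V_\omega,\in)$ of hereditarily finite sets. Add constants for $\lceil\xi\rceil$, $P$, and $E$, and a function that selects a $\delta$-partition for each sub-box of $P$ and each rational $\delta\in(0,1]$. We work in a non-principal ultraproduct of these structures, identifying an element with the set of its members. All sets and boxes below are elements of the ultraproduct, and the results of Sections \ref{sectuples} and \ref{secboxes} apply to them by \L o\'s's theorem. Cardinality is definable, and so is the choice of a member of a non-empty set. Parameter sets are countable, $\dcl$ denotes definable closure, and juxtaposition denotes the union of parameters.

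Put
\[\sz X:=\st\Big(\frac{\log|X|}{\log\xi}\Big),\qquad \dd(y/C):=\inf\{\sz X:y\in X\in\dcl(C)\},\]
where $\st$ is the standard part. This is Hrushovski's coarse dimension. It depends only on the type of $(y,C)$, does not increase when $C$ grows, and vanishes when $y\in\dcl(C)$. All dimensions that we meet are finite. We use the following two standard facts; see \cite[Section 2]{hrushovski} or \cite[Section 2.1]{bb}. The continuity assumption made there holds because cardinality is definable.
\begin{enumerate}
\item[(D1)] $\dd(yy'/C)=\dd(y/C)+\dd(y'/Cy)$.
\item[(D2)] If $X_1\supseteq X_2\supseteq\cdots$ are non-empty sets in $\dcl(C)$, then some $y\in\bigcap_mX_m$ has $\dd(y/C)=\inf_m\sz{X_m}$. We call such an element \emph{generic} in $\bigcap_mX_m$ over $C$.
\end{enumerate}
The \emph{total correlation} of $\bar y=(y_1,\dots,y_m)$ over $C$ is
\[\tc(\bar y/C):=\sum_i\dd(y_i/C)-\dd(\bar y/C)\geq0.\]
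Considering a generic element of $B$ over $CB$ shows the following:
\begin{equation}\label{packing}
\text{if }\emptyset\neq B\subseteq U\in\dcl(C)\text{ and }B\in\dcl(Cy)\text{ for all }y\in B,\text{ then }\dd(B/C)+\sz B\leq\sz U.
\end{equation}

Our first lemma is the only place where we use that $E$ is $K_{u,\dots,u}$-free.

\begin{lemma}\label{closing}
There is no edge $y$ and parameter set $C$ such that $\dd(y_1/C)>\tc(y/C)$ and $\dd(y_i/C)>c_i\tc(y/C)$ for all $i\geq2$.
\end{lemma}

\begin{proof}
Suppose otherwise. Given $\nu>0$, choose $U_i\in\dcl(C)$ with $y_i\in U_i\subseteq P_i$ and $\sz{U_i}<\dd(y_i/C)+\nu$. The box $U:=\prod_iU_i$ has $\sz{E(U)}\geq\dd(y/C)$, so its density is at least $\xi^{-\tc(y/C)-k\nu}$. Apply Theorem \ref{boxes} to $U$ with the weights $(1,0,\dots,0)$. If $\nu$ is small enough, every side $A_i$ of the resulting complete box has $\sz{A_i}>0$. Hence $E$ contains $K_{u,\dots,u}$.
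\end{proof}

The second lemma says that, among $r$ nearly independent neighbours of a vertex $z$, one can be replaced by a neighbour that carries little information about $z$.

\begin{lemma}\label{grid}
Let $W$ be a parameter set containing $a_2\in P_2,\dots,a_r\in P_r$, and define $N(z)$ as in Lemma \ref{shatter}. Let $z\in P_k$ and $v_1,\dots,v_r\in N(z)$, and let $\omega>0$ be rational with $\tc(\bar v/W)<(r-c)\omega$. Then there are $j\in[r]$ and $v\in N(z)$ such that
\[\tp(v/W)=\tp(v_j/W)\qquad\text{and}\qquad\dd(v/Wz)\geq\dd(v_j/W)-\omega.\]
\end{lemma}

\begin{proof}
Suppose not. By (D2), for each $j$ there is $U_j\in\dcl(W)$ with $v_j\in U_j\subseteq P_1$ and $\sz{U_j\cap N(z)}<\dd(v_j/W)-\omega$. Shrinking these sets, we may also assume that
\[\sum_j\sz{U_j}<\dd(\bar v/W)+(r-c)\omega.\]
Let $m:=\lceil\xi^\omega\rceil$. Let $S$ be the set of $\bar v'\in\prod_jU_j$ for which there is $z'\in P_k$ with $v'_j\in N(z')$ and $|U_j\cap N(z')|\leq|U_j|/(2rm)$ for all $j$. Then $\bar v\in S\in\dcl(W)$. So $p:=|S|/\prod_j|U_j|$ is at least $\xi^{-(r-c)\omega+\nu}$ for some real $\nu>0$.

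We now argue in the finite structures. Choose $v_{j,l}\in U_j$ uniformly and independently, for $j\in[r]$ and $l\in[m]$. Fix $(l_1,\dots,l_r)\in[m]^r$. With probability $p$, the tuple $(v_{j,l_j})_j$ lies in $S$. Condition on its value, and fix a witness $z'$. The expected number of other pairs $(j,l)$ with $v_{j,l}\in N(z')$ is at most $1/2$. Thus, with probability at least $p/2$, there is $z'$ such that $v_{j,l}\in N(z')$ exactly when $l=l_j$.

It follows that, for some outcome, the sets $N(z')$ cut out at least $pm^r/2$ different subsets of a set of at most $rm$ vertices. Lemma \ref{shatter} gives $pm^r\ll_{\bar c,\lambda}m^c$, contradicting the lower bound on $p$.
\end{proof}

\subsection{States}
Call an edge $y$ \emph{generic} if $\dd(y)=\sz E$, and fix a generic edge $a=(a_1,\dots,a_k)$. A \emph{state} is a box $X\subseteq P$ such that $a\in X$ and $X\in\dcl(y)$ for every $y\in X$. For instance, $P$ is a state.

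If $X$ is a state and $y\in X$, then $\dd(y/X)=\dd(y)-\dd(X)$. Among the edges in $X$, this is largest for the generic ones. Hence every generic edge $y\in X$ satisfies $\dd(y/X)=\sz{E(X)}$. If $X'\subseteq X$ are states, then $X\in\dcl(X')$, and so
\begin{equation}\label{nested}
\dd(X'/X)=\sz{E(X)}-\sz{E(X')}.
\end{equation}
The logarithmic versions of $1/\rho$ and $G_i$ are
\[\tau(X):=\sz X-\sz{E(X)},\qquad g_i(X):=\sz{X_i}-\tau(X)=\sz{E(X)}-\sum_{l\neq i}\sz{X_l}.\]
Note that $\dd(a_i/Xa_{\neq i})\geq g_i(X)$.

To \emph{prune} the side $X_i$ is to keep only the vertices whose degree in $E(X)$ lies in the same dyadic interval as that of $a_i$. Let $\bar X$ be obtained from a state $X$ by pruning some of its sides. Then $\bar X$ is a state, and $\dd(\bar X/X)=0$ because there are only $O(\log\xi)$ dyadic intervals to choose from. By (\ref{nested}), $\tau(\bar X)\leq\tau(X)$ and $g_l(\bar X)\geq g_l(X)$ for all $l$. Suppose that side $i$ has been pruned, and let $L$ be the set of edges of $E(X)$ through $a_i$. Then
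\[\sz{\bar X_i}+\sz L\leq\sz{E(X)}=\dd(a/X)\leq\dd(a_i/X)+\sz L,\]
so $\dd(a_i/\bar X)=\sz{\bar X_i}$. Consequently, if $\delta=\xi^{-t+o(1)}$ lies in $\dcl(\bar X)$, then the part $B_i\ni a_i$ of the $\delta$-partition of $\bar X$ satisfies
\begin{equation}\label{largepart}
\sz{B_i}\geq\dd(a_i/\bar XB_i)\geq\sz{\bar X_i}-c_it.
\end{equation}

We next define the analogue of an increment. Let $X$ be a state and let $t\geq0$ be rational. Prune all sides to get $\bar X$, and take its $\delta$-partition for $\delta:=\max(1/\lceil\xi^t\rceil,\rho(\bar X))$. The cell $B_1\times\cdots\times B_k$ containing $a$ is of one of two kinds, complete or bad. Let $X[i]$ be the union of all cells of the same kind that have the sides $B_l$ for $l\neq i$. This is a state, and we say that it is obtained by a \emph{step of length $t$ in direction $i$}. The same partition is used for all $k$ directions. From the construction,
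\begin{equation}\label{definability}
\dd(X[i]/Xa_{\neq i})=0,\qquad B_i\in\dcl(X[i],a_i),\qquad X[l]\in\dcl(X[i],B_i)\quad\text{for all }l.
\end{equation}

\begin{lemma}\label{step}
With this notation:
\begin{enumerate}[(i)]
\item $\tau(X[i])\leq\max(0,\tau(X)-t)$;
\item $g_i(X[i])\geq g_i(X)$, and $g_l(X[i])\geq g_l(X)-h_lt$ for $l\neq i$;
\item $\dd(B_i/X[i])\leq g_i(X[i])-g_i(X)+h_it$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\bar\tau:=\tau(\bar X)$ and $t':=\min(t,\bar\tau)$. We first show that $\tau(X[i])\leq\bar\tau-t'$, which gives (i). This is clear if $X[i]$ is complete. Otherwise $X[i]$ lies in the union of the bad cells, so $\dd(X[i]/\bar X)+\sz{X[i]}\leq\sz{\bar X}-t'$ by (\ref{packing}). Now use (\ref{nested}).

Again by (\ref{packing}),
\[\dd(X[i]/\bar X)\leq\sum_{l\neq i}\dd(B_l/\bar X)\leq\sum_{l\neq i}(\sz{\bar X_l}-\sz{B_l}).\]
By (\ref{nested}), this says that $g_i(X[i])\geq g_i(\bar X)$, and so $g_i(X[i])\geq g_i(X)$. Next, for every $l\in[k]$, (\ref{largepart}) gives
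\[\sz{B_l}-\tau(X[i])\geq\sz{\bar X_l}-c_lt'-\bar\tau+t'\geq g_l(X)-h_lt.\]
For $l\neq i$, this completes (ii). For $l=i$ it gives (iii), since $\dd(B_i/X[i])\leq\sz{X[i]_i}-\sz{B_i}$ by (\ref{packing}).
\end{proof}

Say that a state $X$ has \emph{profile} $(\tau;\beta_1,\dots,\beta_k)$ if
\[\tau(X)\leq\tau\qquad\text{and}\qquad g_i(X)\geq h_i(\tau-\beta_i)\quad\text{for all }i.\]
Then $P$ has profile $(1;b_1,\dots,b_k)$. By Lemma \ref{step}, \emph{a step of length $t\leq\tau$ in direction $i$ subtracts $t$ from both $\tau$ and $\beta_i$, and leaves the other entries of the profile unchanged.} Once $\beta_i$ is negative, the following lemma allows the $i$th coordinate to be varied.

\begin{lemma}\label{vary}
Let $X$ be a state with $g_i(X)>h_i\tau(X)$. Then there is $A\in\dcl(Xa_i)$, with $a_i\in A\subseteq X_i$ and $\sz A>0$, that has the following property. If $y\in X$ is a generic edge with $y_i\in A$, then replacing $y_i$ with a generic element of $A$ over $y$ gives another generic edge.
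\end{lemma}

\begin{proof}
Prune only the $i$th side, obtaining $\bar X\in\dcl(Xa_i)$. For a small rational $\nu>0$, take the $\delta$-partition of $\bar X$ with $\delta:=\rho(\bar X)/\lceil\xi^\nu\rceil$, and let $A$ be the part containing $a_i$. By (\ref{largepart}),
\[\sz A\geq g_i(\bar X)-h_i\tau(\bar X)-c_i\nu>0.\]
The union $\Sigma$ of the bad cells has $\sz\Sigma\leq\sz{E(\bar X)}-\nu$. A generic edge $y$ as in the statement lies in $\bar X$ and has $\dd(y/\bar X)=\sz{E(\bar X)}$, so its cell is complete. Thus the set $S$ of tuples obtained from $y$ by replacing $y_i$ with an element of $A$ consists of edges. Moreover, $S$ is definable over each of its members. The new edge $y'$ therefore has $\dd(y')=\dd(S)+\sz A\geq\dd(y)$.
\end{proof}

\subsection{Proof of Theorem \ref{saving}}
Put $s:=b/r$ and $\zeta:=\gamma/r$. By (\ref{gamma}), $2\gamma\leq s/2$. Starting from $P$, take a step of length $b_i-s+\zeta$ in direction $i$ for each $i\in[r]$. This gives a state $X^0$ with profile
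\[(\tau_0;s-\zeta,\dots,s-\zeta,b_k),\qquad\text{where }\ \tau_0:=b_k+rs-2\gamma\geq rs.\]
Now take $r$ steps of length $s$ in direction $k$. For $j\in[r]$, let $X^j:=X^{j-1}[k]$, and let $Z_j$ be the part containing $z:=a_k$ in the partition used at the $j$th step. Then $X^j$ has profile
\begin{equation}\label{profile}
(\tau_0-js;s-\zeta,\dots,s-\zeta,b_k-js).
\end{equation}
For $i\in[r]$, the same partition gives the state $X^{j-1}[i]$, which has a profile with $\beta_i=-\zeta$. Let $A^j_i$ be the set supplied by Lemma \ref{vary} for this state and the coordinate $i$. By (\ref{definability}),
\[A^j_i\in\dcl(X^j,Z_j,a_i).\]
Finally, let $W$ consist of $X^0,\dots,X^r$ and $a_1,\dots,a_r$. Then $Wz$ is interdefinable with $a$.

\begin{claim}\label{determined}
$\dd(z/WZ_1\dots Z_r)=0$.
\end{claim}

\begin{proof}
Suppose not. By (D2), there is a realisation $z'$ of $\tp(z/WZ_1\dots Z_r)$ with $\dd(z'/a)>0$. Then $(a_1,\dots,a_r,z')$ is a generic edge, and by (\ref{definability}) it lies in $X^{j-1}[j]$ for every $j\in[r]$.

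For $j=r,r-1,\dots,1$ in turn, replace the $j$th coordinate with an element that is generic in $A^j_j$ over $a$ and all earlier choices. If $i<j$, then $A^j_j\subseteq X^{j-1}_j\subseteq X^i_j$, and $X^i_j$ is also the $j$th side of $X^{i-1}[i]$. So the tuple remains in each of the states $X^{i-1}[i]$ that are still to be used, and it remains a generic edge by Lemma \ref{vary}.

Since every $A^j_j$ lies in $\dcl(a)$, the final edge $y$ has $\tc(y/a)=0$. It also has $\dd(y_i/a)>0$ for all $i$. This contradicts Lemma \ref{closing}.
\end{proof}

It follows that the $Z_j$ are nearly independent. More precisely, put
\[\mu_j:=\dd(Z_j/X^j)-\dd(Z_j/WZ_{<j})\geq0.\]
Lemma \ref{step}(iii) gives $\sum_j\dd(Z_j/X^j)\leq g_k(X^r)-g_k(X^0)+hrs$. Claim \ref{determined} gives $\sum_j\dd(Z_j/WZ_{<j})=\dd(z/W)\geq g_k(X^r)$. Since $g_k(X^0)\geq h(rs-2\gamma)$, we conclude that
\begin{equation}\label{independent}
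\tc(\bar Z/W)\leq\mu_1+\cdots+\mu_r\leq2h\gamma.
\end{equation}
Fix a rational $\omega$ with $2h\gamma<(r-c)\omega\leq3h\gamma$.

\begin{claim}\label{free}
There are $j\in[r]$ and $v\in P_1$ such that $(v,a_2,\dots,a_k)$ is an edge, $\dd(v/a)>0$, and
\[\dd(v/X^ja_1)-\dd(v/a)\leq2h\gamma+\omega.\]
\end{claim}

\begin{proof}
For each $j\in[r]$, let $v_j$ be generic in $A^j_1$ over $av_{<j}$. By Lemma \ref{vary}, $(v_j,a_2,\dots,a_k)$ is an edge. Since $A^j_1\in\dcl(X^j,Z_j,a_1)$, (D1) gives
\begin{align}
\dd(v_j/C)&=\dd(Z_j/C)+\sz{A^j_1}-\dd(Z_j/Cv_j)\qquad\text{for }C=W\text{ and }C=X^ja_1,\label{single}\\
\dd(\bar v/W)&=\dd(\bar Z/W)+\sum_j\sz{A^j_1}-\dd(\bar Z/W\bar v).\notag
\end{align}
As $\dd(\bar Z/W\bar v)\leq\sum_j\dd(Z_j/Wv_j)$, these identities and (\ref{independent}) show that
\[\tc(\bar v/W)\leq\tc(\bar Z/W)<(r-c)\omega.\]
Take $j$ and $v$ from Lemma \ref{grid}, so that $\dd(v/a)\geq\dd(v_j/W)-\omega$. We may assume that $\dd(v/a)>0$. Otherwise $\dd(v_j/W)\leq\omega$, and we can use $v_j$ itself, which has $\dd(v_j/a)=\sz{A^j_1}>0$.

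Comparing the two instances of (\ref{single}), we obtain
\[\dd(v_j/X^ja_1)-\dd(v_j/W)\leq\dd(Z_j/X^ja_1)-\dd(Z_j/W)\leq\mu_j\leq2h\gamma.\]
Since $v$ and $v_j$ have the same type over $W$, we have $\dd(v/X^ja_1)=\dd(v_j/X^ja_1)$, and the claim follows.
\end{proof}

Fix $j$ and $v$ as in Claim \ref{free}. We shall continue from $X^j$ without taking any further step in direction $1$. In the profile (\ref{profile}), the entries $\beta_2,\dots,\beta_k$ are non-negative, and
\[(\tau_0-js)-(\beta_2+\cdots+\beta_k)=s-2\gamma+(r-1)\zeta\geq s/2.\]
So we can take one step in each direction $i=2,\dots,k$, of length at least $\beta_i+s/(2r)$, such that the lengths sum to $\tau_0-js$. This gives a state $Y\subseteq X^j$ with $\tau(Y)=0$ and
\[\sz{Y_i}=g_i(Y)\geq\frac{h_is}{2r}=\frac{h_ib}{2r^2}\qquad\text{for all }i\geq2.\]

Let $C:=Ya_1$ and $y:=(v,a_2,\dots,a_k)$. Since $\dd(a/Y)=\sum_i\sz{Y_i}$, we have $\tc(a_{\neq1}/C)=0$ and $\dd(a_i/C)=\sz{Y_i}$ for $i\geq2$. Hence
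\[\tc(y/C)=\dd(v/C)-\dd(v/a)<\dd(v/C).\]
Moreover $X^j\in\dcl(Y)$, so Claim \ref{free} and (\ref{gamma}) give
\[\tc(y/C)\leq2h\gamma+\omega\leq3h\gamma\,\frac{r+1-c}{r-c}<\frac hc\cdot\frac b{2r^2}\leq\frac{h_i}{c_i}\cdot\frac b{2r^2}\leq\frac{\dd(y_i/C)}{c_i}\qquad\text{for all }i\geq2.\]
This contradicts Lemma \ref{closing}, and Theorem \ref{saving} is proved.\qed

\section{Mixed tuples}\label{secmixed}

We conclude by showing that part (i) of the Main Theorem can fail for a mixed tuple that is not strong. The construction is a geometric version of the random layered graph of Pyber, R\"odl, and Szemer\'edi \cite{prs}. We use strips in the plane as layers so that the second class has partitions of polynomial size.

\begin{theorem}\label{mixed}
\leavevmode
\begin{enumerate}[(i)]
\item Let $E(x,y)$ have distal regularity tuple $(1,c)$ with coefficient $\lambda$. If $|P|,|Q|\leq n$, where $n\geq3$, and $E(P,Q)$ is $K_{u,u}$-free, then $|E(P,Q)|\ll_{u,\lambda}n\log\log n$.
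\item There is a $K_{2,2}$-free relation $E(x,y)$ with distal regularity tuple $(1,21)$ such that, for all large $n$, there are $P,Q$ of size at most $n$ with $|E(P,Q)|\gg n\log\log n$.
\end{enumerate}
\end{theorem}

By Theorem \ref{zaran}, the relation in (ii) has no strong distal regularity tuple of the form $(1,c)$.

\begin{proof}[Proof of (i)]
Janzer and Sudakov \cite[Theorem 1.2]{js} proved that, for each $d$, every graph on $N$ vertices with average degree at least $C(d)\log\log N$ has a $d$-regular subgraph. So it suffices to bound $d$ for a $d$-regular subgraph $H$ of $E(P,Q)$.

The two classes of $H$ have the same size $m\geq d$. Take a $\delta$-partition of their product with $\delta:=d/(2\lambda m)$. At most $dm/2$ edges lie in bad cells. The first class has at most $2\lambda^2m/d$ parts, so its parts of size less than $u$ meet at most $2\lambda^2um$ edges of $H$. Each other vertex of the first class lies in fewer than $u$ edges belonging to complete cells, since there is no $K_{u,u}$. Thus $dm\leq dm/2+3\lambda^2um$, and $d\leq6\lambda^2u$.
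\end{proof}

\begin{proof}[Proof of (ii)]
\emph{The construction.} Let $n$ be large, and put $r:=\lfloor\frac1{10}\log\log n\rfloor$ and $D_j:=(\log n)^{10^j}$. Then $D_{r+1}=n^{o(1)}$. For $j\in[r]$, \emph{layer $j$} consists of those strips
\[\{(v_1,v_2)\in\R^2:l\leq(v_1+jv_2)n/D_j<l+1\},\qquad l\in\mathbb Z,\]
that meet the unit square. There are at most $2rn/D_j$ of them. Let $P$ be the union of the layers, so that $|P|\leq n$. Two strips from different layers among the first $j$ meet in area at most $(D_j/n)^2$.

Choose $n$ points independently and uniformly from the unit square. The expected number of pairs that share two strips is at most $(rD_r)^2=o(n)$. Delete all points in such pairs, and let $Q$ be the remaining set. With high probability $|Q|\geq n/2$, so the incidence graph of $P$ and $Q$ is $K_{2,2}$-free and has at least $rn/2$ edges. We claim that, with high probability, the following also holds for all $j\in[r]$.
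\begin{itemize}
\item[($*$)] Any set of at most $n/D_{j+1}$ points of $Q$ can be ordered so that each point shares at most $14$ of its strips in the first $j$ layers with earlier points.
\end{itemize}
If ($*$) fails, then there is a set of $m$ points of $Q$, with $1\leq m\leq n/D_{j+1}$, in which each point shares at least $15$ such strips with other points. These other points are distinct, by $K_{2,2}$-freeness. In a random ordering, a point is preceded by fewer than two of $15$ given others with probability $1/8$. So, for at least half of the orderings, at least $3m/4$ of the points share strips from two of the first $j$ layers with earlier points. Given the earlier points, a new random point does so with probability at most $(rmD_j/n)^2\leq1$. The expected number of such sets of size $m$ is therefore at most
\[\frac2{m!}\,n^m2^m\Big(\frac{rmD_j}n\Big)^{3m/2}\leq2\Big(2e(rD_j)^{3/2}\sqrt{m/n}\Big)^m\leq2D_j^{-3m}.\]
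The sum over $j$ and $m$ tends to $0$. Fix an outcome with $|Q|\geq n/2$ that satisfies ($*$).

For $w\geq1$, let $j(w)$ be the largest $j\in[r]$ with $w\leq n/D_{j+1}$, or $0$ if there is none. Note that the conclusion of ($*$) is trivial for $j=0$. If $j=j(w)<r$, then $w>n/D_{j+2}$. It follows that
\begin{equation}\label{highlayers}
\text{layer }j(w)+2+l\text{ has at most }4^{-l}w/r\text{ strips, for all }l\geq1.
\end{equation}

\emph{The partitions.} We show that this graph has distal regularity tuple $(1,21)$ with an absolute coefficient. Let $P'\subseteq P$ and $Q'\subseteq Q$ have sizes $p,q\geq1$, and let $\delta\in(0,1]$.

If $p\leq1/\delta$, split $P'$ into singletons and $Q'$ according to neighbourhoods in $P'$. There are $O(p^2)$ such neighbourhoods, and no cell is bad.

If $q\leq1/\delta$, split $Q'$ into singletons and $P'$ according to neighbourhoods in $Q'$. Again no cell is bad. The number of strips containing at least two points of $Q'$ is at most $14q$ in the first $j(q)$ layers by ($*$), at most $q$ in the next two layers, and at most $q$ in the rest by (\ref{highlayers}). So $P'$ has $O(q)$ parts.

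Now suppose that $p,q>1/\delta$, and let $j:=j(p)$. Call a strip of $P'$ \emph{low} if it is in one of the first $j+2$ layers, and \emph{high} otherwise. We partition the low and high strips separately, and we partition $Q'$ according to two records, one for each kind.

Let $Q''$ be the set of points of $Q'$ lying in at least $16$ strips of $P'$ from the first $j$ layers. By ($*$), any $p$ points have at most $p+14p$ incidences with these strips, so $|Q''|<p$. Order $Q''$ as in ($*$), and let each of these strips be \emph{owned} by the first point of $Q''$ that it contains, if there is one. Every point of $Q'$ then lies in at most $17$ low strips that it does not own.

List the low strips so that those with a common owner are consecutive, and cut the list into $O(1/\delta)$ intervals of size at most $2\delta p$. For each point, record the first and last intervals containing a strip that it owns, and the intervals containing its other low strips. There are $O(\delta^{-19})$ possible records. A point that owns $w$ strips lies in bad cells with at most $w+38\delta p$ low strips. So these bad cells have total size at most $p+38\delta pq\leq39\delta pq$.

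If $\delta\geq1/r$, then there are at most $\delta p$ high strips by (\ref{highlayers}), and we put them in a single part. Otherwise, for each $l\geq1$, list the strips of $P'$ in layer $j+2+l$ in their natural order, and cut the list into at most $\lceil2^{-l}/\delta\rceil$ runs of size at most $\lceil2^{-l}\delta p\rceil$. This gives at most $1/\delta+r\leq2/\delta$ runs. For each point, record which runs contain it in their convex hull. The hulls are strips, so there are $O(\delta^{-2})$ possible records. A point lies in at most one hull per layer, and a run consisting of one strip belongs to no bad cell. So each point lies in bad cells with at most $\sum_l2\cdot2^{-l}\delta p\leq2\delta p$ high strips.

Altogether, $P'$ has $O(\delta^{-1})$ parts, $Q'$ has $O(\delta^{-21})$ parts, and the bad cells have total size $O(\delta pq)$.

\emph{A single relation.} Let $E$ be the disjoint union of these graphs over all large $n$. Given finite $P',Q'$ and $\delta\in(0,1]$, let $\alpha_n$ be the fraction of $P'$ lying in the $n$th graph. If $\alpha_n>\delta$, use a $(\delta/\alpha_n)$-partition within that graph. Gather the other graphs into at most $1+1/\delta$ groups, each containing at most $2\delta|P'|$ elements of $P'$, and use one part on each side for each group. Since $\sum_n\alpha_n=1$, the two sides have $O(\delta^{-1})$ and $O(\delta^{-21})$ parts. Each element of $Q'$ in a group lies in bad cells with at most $2\delta|P'|$ elements of $P'$, and within each of the remaining graphs the average number is $O(\delta|P'|)$. So the bad cells have total size $O(\delta|P'||Q'|)$, as required.
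\end{proof}

\end{document}
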